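\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Bz}{\mathscr{B}_z}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Zh}{\mathcal{Z}_h}
\newcommand{\Pp}{\mathbb{P}_p}

\begin{document}

\title{A Conforming Immersed Finite Element Method of Arbitrary Degree for Anisotropic Interface Problems with Contrast-Independent Error Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an immersed finite element (IFE) method of arbitrary degree $p$ for anisotropic elliptic interface problems with nonhomogeneous jumps in two and three dimensions. The IFE space is $H^1$-conforming, has the degrees of freedom of the standard Lagrange space, and is unisolvent however the interface cuts the elements. For a piecewise $H^{r+1}$ solution, $1\le r\le p$, we prove errors of order $h^r$ in the $H^1$, energy and flux norms and of order $h^{r+1}$ in $L^2$. The constants depend neither on the position of the interface in the mesh nor on the contrast of the coefficients. This improves the estimates of Ji and Li, which are for $p=1$, have contrast-dependent constants, and need piecewise $H^3$ regularity for the $L^2$ bound when the solution jumps. Two examples show that the last two restrictions cannot be removed for their method. We also prove that a preconditioner made of two Poisson solves is uniform in the mesh size, the interface position and the contrast.
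\end{abstract}

\section{Introduction}
We study the approximation on unfitted meshes of the interface problem
\begin{subequations}\label{p1}
\begin{align}
-\nabla\cdot(\mathbb{B}\nabla u)&=f &&\text{in }\Omega^+\cup\Omega^-,\\
[u]_\Gamma&=g_D &&\text{on }\Gamma,\label{p1.2}\\
[\mathbb{B}\nabla u\cdot n]_\Gamma&=g_N &&\text{on }\Gamma,\label{p1.3}\\
u&=0 &&\text{on }\partial\Omega,
\end{align}
\end{subequations}
posed in a convex polygon or polyhedron $\Omega\subset\mathbb{R}^N$, $N\in\{2,3\}$. The interface $\Gamma$ is the $C^2$ boundary of an inclusion $\Omega^-$ with $\overline{\Omega^-}\subset\Omega$. Both $\Omega^-$ and $\Omega^+=\Omega\setminus\overline{\Omega^-}$ are connected, the unit normal $n$ points into $\Omega^+$, and $[v]_\Gamma=v^+-v^-$. The data satisfy $f\in L^2(\Omega)$, $g_D\in H^{3/2}(\Gamma)$ and $g_N\in H^{1/2}(\Gamma)$. We write the coefficient as
\[
\mathbb{B}=\beta^\pm\mathbb{A}^\pm\quad\text{in }\Omega^\pm,
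\]
where $\mathbb{A}^\pm$ are fixed symmetric, uniformly positive definite matrices with entries in $C^1(\overline{\Omega^\pm})$, and $\beta^\pm$ are arbitrary positive numbers. Their ratio is the \emph{contrast}.

Problem \eqref{p1} models diffusion in composites and porous media, where the contrast can reach many orders of magnitude. One family of unfitted methods approximates the two sides of $\Gamma$ separately and couples them by Nitsche's terms \cite{HH}. Immersed finite element (IFE) methods \cite{Li98,LLW,LLZ} keep the unknowns of a standard finite element space and change its basis functions near $\Gamma$. The higher degree IFE methods of \cite{GL,ABGL,ALM,LMZ,LLZF} are two-dimensional and use interior penalties. Bounds that are optimal in the contrast are named as future work in \cite{ABGL}. For matrix coefficients, the classical nodal IFE functions need not exist \cite{AC}. Qin and Ji \cite{QJ} recently overcame this difficulty for multilinear elements and homogeneous jumps.

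The closest result on problem \eqref{p1} is due to Ji and Li \cite{JL}. For a linear IFE method with Crouzeix--Raviart unknowns they prove, in broken norms,
\begin{equation}\label{JLest}
|u-u_h|_{H^1}\le Ch\|u\|_{H^2},\qquad
\|u-u_h\|_{L^2}\le Ch^2\big(\|u\|_{H^2}+\|u\|_{H^3(\text{near }\Gamma)}\big),
\end{equation}
where the $H^3$ term can be dropped if $g_D=0$. The constant $C$ depends on the contrast, and the robustness of their preconditioner is supported by experiments. Contrast-independent estimates are known for linear IFE and multiscale methods in two dimensions with scalar coefficients and homogeneous jumps \cite{GSS,CGH}. For Nitsche-type methods they are known in the energy norm, see for instance \cite{NB}, and for the flux \cite{BGSS,HWX}.

In this paper we construct, for every degree $p\ge1$, a conforming IFE space with the standard Lagrange degrees of freedom. Relabel the subdomains as $\Omega_1,\Omega_2$ so that $\beta_1\ge\beta_2$, and put $u_i=u|_{\Omega_i}$. For $1\le r\le p$ we prove that
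\begin{subequations}\label{main}
\begin{align}
|u-u_h|_{H^1(\Omega_1)}&\le Ch^r\Big(|u_1|_{H^{r+1}(\Omega_1)}+\frac{\beta_2}{\beta_1}|u_2|_{H^{r+1}(\Omega_2)}\Big),\\
|u-u_h|_{H^1(\Omega_2)}+h^{-1}\|u-u_h\|_{L^2(\Omega)}&\le Ch^r\big(|u_1|_{H^{r+1}(\Omega_1)}+|u_2|_{H^{r+1}(\Omega_2)}\big),\label{main2}
\end{align}
\end{subequations}
with $C$ independent of $h$, of $\beta^\pm$ and of the way $\Gamma$ cuts the mesh. For $r=1$ this gives \eqref{JLest} with a contrast-independent constant and without the $H^3$ term. The bounds \eqref{main} imply robust energy and flux estimates. They are also stronger than these, which give \eqref{main2} only with a factor $(\beta_1/\beta_2)^{1/2}$ in front of $|u_1|_{H^{r+1}(\Omega_1)}$. To our knowledge, no earlier IFE method has been proved optimal for arbitrary degree in three dimensions, or robust in the contrast for matrix coefficients. The change of method is necessary: we show that the space of \cite{JL} locks at high contrast, and that their $L^2$ error can be of order $h^{3/2}$ for piecewise $H^2$ solutions.

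Our construction leaves a finite element function unchanged on $\Omega_1$ and adds a kink to it on $\Omega_2$. The kink is not computed from the flux condition \eqref{p1.3}, which is natural in the weak form. It is read off from two uncut elements, one on each side of $\Gamma$. Several ingredients come from earlier work. Expressing enrichment coefficients through the standard unknowns is the idea of the generalized finite element methods of \cite{Tian,ZCBB}, for which we know of no contrast-independent analysis. Polynomial extension from uncut elements is used in \cite{NB,YX}, and our stabilization is a ghost penalty \cite{Burman} of the type studied in \cite{BNV}. Testing with a discrete extension from $\Omega_1$ is the technique of \cite{BGSS}. As in the conforming method of \cite{LLW}, conformity costs a wider stencil near $\Gamma$.

Section~\ref{sec_pre} fixes the notation and the mesh assumption. The method is defined in Section~\ref{sec_fe} and analyzed in Section~\ref{sec_err}. Section~\ref{sec_cond} treats the linear system. Section~\ref{sec_ex} contains the two examples for the method of \cite{JL}, and Section~\ref{sec_con} concludes.

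\section{Preliminaries}\label{sec_pre}
We write $\|\cdot\|_D$ for the norm of $L^2(D)$, and $H^k(\cup\Omega^\pm)$ for the functions whose restrictions to $\Omega^\pm$ lie in $H^k(\Omega^\pm)$. With the labelling $\beta_1\ge\beta_2$, let
\[
\rho=\beta_2/\beta_1\in(0,1],\qquad g=(u_2-u_1)|_\Gamma .
\]
Thus $g=g_D$ if $\Omega_2=\Omega^+$, and $g=-g_D$ otherwise. The characteristic function of $\Omega_2$ is $\chi_2$. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $\Omega$, $\Gamma$, $\mathbb{A}^\pm$, $p$, the shape regularity of the mesh and the constant $\Lambda$ below. In particular, \emph{$C$ never depends on $\beta^\pm$}. We write $A\sim B$ if $A\lesssim B\lesssim A$.

Let $a_i(v,w)=\int_{\Omega_i}\mathbb{B}\nabla v\cdot\nabla w$ and $a=a_1+a_2$. The solution of \eqref{p1} satisfies
\begin{equation}\label{weak}
a(u,w)=\int_\Omega fw-\int_\Gamma g_Nw\qquad\forall w\in H_0^1(\Omega).
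\end{equation}
For fixed $\beta^\pm$ it belongs to $H^2(\cup\Omega^\pm)$ and depends continuously on the data; see \cite{BK,McLean} and \cite[Section 2]{JL}. We need the dependence on $\beta^\pm$. For scalar coefficients, estimates of the following type are in \cite{CGH,HZ}. A proof for our setting is given in Appendix~\ref{sec_app}.

\begin{lemma}\label{lem_reg}
Let $\mathcal{D}=\|f\|_\Omega+\|g_N\|_{H^{1/2}(\Gamma)}+\beta_2\|g_D\|_{H^{3/2}(\Gamma)}$. Then
\[
\beta_1\|\nabla u_1\|_{H^1(\Omega_1)}+\beta_2\|u_2\|_{H^2(\Omega_2)}\lesssim\mathcal{D}.
\]
\end{lemma}

Every $v\in H^k(\Omega_i)$, $1\le k\le p+1$, has an extension $v^E\in H^k(\Omega)$ with
\begin{equation}\label{ext}
|v^E|_{H^k(\Omega)}\lesssim|v|_{H^k(\Omega_i)}.
\end{equation}
Indeed, choose $q\in\mathbb{P}_{k-1}$ with $\|v-q\|_{H^k(\Omega_i)}\lesssim|v|_{H^k(\Omega_i)}$, apply a bounded extension operator to $v-q$, and add $q$ back.

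Fix $\delta_0>0$ so small that $U=\{x:\operatorname{dist}(x,\Gamma)<\delta_0\}$ has its closure in $\Omega$ and $(x,t)\mapsto x+tn(x)$ is a bi-Lipschitz $C^1$ map of $\Gamma\times(-\delta_0,\delta_0)$ onto $U$. Let $\pi:U\to\Gamma$ be the closest point projection.

Let $\Th$ be a conforming, shape-regular mesh of closed simplices, with $h_T=\operatorname{diam}T$ and $h=\max h_T$. The interface elements and their neighbours are
\[
\Th^\Gamma=\{T\in\Th:T\cap\Gamma\neq\emptyset\},\qquad
\Th^{near}=\{T\in\Th:T\cap T'\neq\emptyset\text{ for some }T'\in\Th^\Gamma\}.
\]
Let $\Omega_h^\Gamma$ be the union of the elements of $\Th^{near}$, and let $\Zh$ be the set of their vertices. Let $\Omega_{1,h}$ be the union of the elements that meet $\Omega_1\cup\Gamma$. The piecewise linear hat function of a vertex $z$ is $\lambda_z$, and its support is $\omega_z$. Note that $\sum_{z\in\Zh}\lambda_z=1$ on $\Omega_h^\Gamma$.

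\begin{assumption}\label{assum}
There is a constant $\Lambda$ with the following property. For each $z\in\Zh$ there are an open ball $\Bz\subset U$ of diameter $h_z$ and elements $T_z^1\subset\Omega_1$ and $T_z^2\subset\Omega_2$, with $T_z^2\notin\Th^{near}$, such that
\[
\omega_z\cup\pi(\omega_z)\cup T_z^1\cup T_z^2\subset\Bz,\qquad
\Lambda^{-1}h_z\le h_T\le\Lambda h_z\quad\text{whenever }T\cap\Bz\ne\emptyset .
\]
\end{assumption}

The assumption holds for quasi-uniform meshes with $10h<\delta_0$. In that case every point of $\Omega_h^\Gamma$ is within $2h$ of $\Gamma$. We may therefore take for $T_z^1,T_z^2$ elements containing the points $\pi(z)\pm4h\,n(\pi(z))$, and for $\Bz$ the ball of radius $8h$ about $z$. The same choice works, with the local mesh size, if only the part of the mesh near $\Gamma$ is quasi-uniform. Nothing is assumed about the shape of $\Gamma\cap T$.

By Assumption~\ref{assum} and shape regularity, each point lies in a bounded number of the balls $\Bz$. We use this whenever local estimates are summed. On $H^2(\Bz)$ we define the scaled norm
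\[
\|w\|_{(z)}=\|w\|_{\Bz}+h_z|w|_{H^1(\Bz)}+h_z^2|w|_{H^2(\Bz)}.
\]

\begin{lemma}\label{lem_loc}
Let $z\in\Zh$, $w\in H^2(\Bz)$ and $q\in\Pp$, and let $T\subset\Bz$ be an element. Then
\begin{align}
\|w\|_{L^\infty(\Bz)}&\lesssim h_z^{-N/2}\|w\|_{(z)},\qquad \|q\|_{(z)}\lesssim\|q\|_T,\label{loc1}\\
|w\circ\pi|_{H^m(\omega_z)}&\lesssim h_z^{-m}\|w\|_{(z)},\qquad m=0,1.\label{loc2}
\end{align}
\end{lemma}
\begin{proof}
Scale $\Bz$ to the unit ball. The first bound is then the Sobolev embedding for $N\le3$. The second is an equivalence of norms on $\Pp$, because $T$ contains a ball of radius $\gtrsim h_z$.

For \eqref{loc2} we use the trace inequality
\[
h_z\|v\|_{\Gamma\cap\Bz}^2\lesssim\|v\|_{\Bz}^2+h_z^2\|\nabla v\|_{\Bz}^2\qquad\forall v\in H^1(\Bz).
\]
It follows by applying $\|v\|_\Gamma^2\lesssim\|v\|_{\mathbb{R}^N}\|v\|_{H^1(\mathbb{R}^N)}$ to a scaled extension of $v$ from the ball. Each point of $\omega_z$ has the form $x+tn(x)$ with $x\in\Gamma\cap\Bz$ and $|t|\le h_z$. Moreover $|\nabla(w\circ\pi)|\lesssim|\nabla w|\circ\pi$ for smooth $w$. Hence
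$|w\circ\pi|_{H^m(\omega_z)}^2\lesssim h_z\|\nabla^mw\|^2_{\Gamma\cap\Bz}$, and the trace inequality gives \eqref{loc2}. The general case follows by density.
\end{proof}

\section{Finite element approximation}\label{sec_fe}
\subsection{Local approximations}
Let $V_h\subset H_0^1(\Omega)$ be the space of continuous piecewise polynomials of degree $p$. The Lagrange basis function at a node $\nu$ is $\phi_\nu$, and $I_h$ is the nodal interpolation operator. Let $\mathcal{N}_h^\Gamma$ be the set of nodes that lie in interface elements, and define
\[
J_hw=\sum_{\nu\in\mathcal{N}_h^\Gamma}w(\nu)\phi_\nu,\qquad\eta_h=J_h1 .
\]
On interface elements, $J_hw=I_hw$ and $\eta_h=1$. On elements outside $\Th^{near}$, both functions vanish. For $z\in\Zh$ and $w\in H^2(\Bz)$ we set
\begin{equation}\label{defL}
L_zw=\chi_2\,\lambda_z\,\big(J_hw-\eta_h\,(w\circ\pi)\big)\quad\text{in }\omega_z,\qquad L_zw=0\quad\text{elsewhere}.
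\end{equation}

\begin{lemma}\label{lem_L}
For $w\in H^2(\Bz)$ we have $|L_zw|_{H^1(\Omega_2)}\lesssim h_z^{-1}\|w\|_{(z)}$. If $q\in\Pp$, then $L_zq$ is a continuous function in $H_0^1(\Omega)$ that vanishes on $\overline{\Omega_1}$ and on every element outside $\Th^{near}$.
\end{lemma}
\begin{proof}
Let $m\in\{0,1\}$. By \eqref{loc1},
\[
|J_hw|_{H^m(\omega_z)}\lesssim h_z^{N/2-m}\|w\|_{L^\infty(\Bz)}\lesssim h_z^{-m}\|w\|_{(z)}.
\]
The $W^m_\infty(\omega_z)$ seminorms of $\lambda_z$ and $\eta_h$ are $\lesssim h_z^{-m}$, and $\lambda_z=0$ on $\partial\omega_z$. The estimate now follows from \eqref{loc2} and the product rule.

The function $\lambda_z(J_hq-\eta_h\,(q\circ\pi))$ is Lipschitz continuous and is supported in $\omega_z\cap\Omega_h^\Gamma$. A point $x\in\Gamma$ lies in an interface element, so $J_hq(x)=q(x)$, $\eta_h(x)=1$ and $\pi(x)=x$. The function therefore vanishes on $\Gamma$, and it stays Lipschitz continuous after multiplication by $\chi_2$.
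\end{proof}

For $v\in V_h$, let $P_z^iv\in\Pp$ be the polynomial that coincides with $v$ on $T_z^i$.

\begin{lemma}\label{lem_P}
Let $v\in V_h$, $z\in\Zh$ and $i\in\{1,2\}$. If $\tilde v\in H^1(\Bz)$ coincides with $v$ on $T_z^i$ and has mean value $\mu$ over $\Bz$, then
\begin{equation}\label{P1}
\|P_z^iv-\mu\|_{(z)}+\|\tilde v-\mu\|_{\Bz}\lesssim h_z\|\nabla\tilde v\|_{\Bz}.
\end{equation}
If $w\in H^{r+1}(\Bz)$, $1\le r\le p$, coincides with $v$ at the nodes of $T_z^i$, then
\begin{equation}\label{P2}
\|w-P_z^iv\|_{(z)}\lesssim h_z^{r+1}|w|_{H^{r+1}(\Bz)}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{loc1}, $\|P_z^iv-\mu\|_{(z)}\lesssim\|\tilde v-\mu\|_{T_z^i}$. So \eqref{P1} follows from the Poincar\'e inequality on $\Bz$.

The Bramble--Hilbert lemma gives $q\in\mathbb{P}_r$ with $\|w-q\|_{(z)}\lesssim h_z^{r+1}|w|_{H^{r+1}(\Bz)}$. The polynomial $P_z^iv-q$ interpolates $w-q$ on $T_z^i$. Using both parts of \eqref{loc1}, we get
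\[
\|P_z^iv-q\|_{(z)}\lesssim h_z^{N/2}\|w-q\|_{L^\infty(\Bz)}\lesssim\|w-q\|_{(z)},
\]
and \eqref{P2} follows.
\end{proof}

\subsection{Correction functions}
The jump of the solution is carried by the explicit function
\begin{equation}\label{corr}
u_h^J=\chi_2\,\eta_h\,(g\circ\pi),
\end{equation}
which is understood to be zero outside $\Omega_h^\Gamma$. Since $g\in H^1(\Gamma)$, we have $u_h^J\in H^1(\cup\Omega^\pm)$. This function vanishes on $\Omega_1$ and near $\partial\Omega$, and its trace from $\Omega_2$ is $g$. Hence $u-u_h^J\in H_0^1(\Omega)$. No correction is needed for $g_N$.

\subsection{IFE spaces and interpolation operators}
For $v\in V_h$ we define
\begin{equation}\label{defPhi}
Kv=\sum_{z\in\Zh}L_z\big(P_z^2v-P_z^1v\big),\qquad\Phi v=v+Kv,
\end{equation}
and we take $V_h^{\rm IFE}=\Phi V_h$. By Lemma~\ref{lem_L}, $V_h^{\rm IFE}\subset H_0^1(\Omega)\cap C(\overline\Omega)$ and
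\begin{equation}\label{same}
\Phi v=v\quad\text{on }\overline{\Omega_1}\text{ and on every element outside }\Th^{near}.
\end{equation}
In particular, $\Phi v=v$ on all the elements $T_z^1$ and $T_z^2$. The space depends on the coefficient only through the choice of $\Omega_1$.

\begin{remark}
On an interface element $T$, with $q_z=P_z^2v-P_z^1v$,
\[
\Phi v=v+\chi_2\sum_{z\in T}\lambda_z\,(q_z-q_z\circ\pi).
\]
For $p=1$ we have $q_z-q_z\circ\pi=d\,\nabla q_z\cdot(n\circ\pi)$, where $d$ is the signed distance to $\Gamma$. This is the usual kink of a linear IFE function, with its slope supplied by $T_z^1$ and $T_z^2$.
\end{remark}

\begin{lemma}\label{lem_uni}
For all $v\in V_h$,
\begin{equation}\label{stab}
\|\nabla\Phi v\|_\Omega\sim\|\nabla v\|_\Omega .
\end{equation}
Moreover, for any prescribed values at the interior Lagrange nodes, exactly one function in $V_h^{\rm IFE}$ takes these values.
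\end{lemma}
\begin{proof}
Let $\tilde v$ be either $v$ or $\Phi v$. By \eqref{same}, estimate \eqref{P1} applies for $i=1$ and $i=2$ with the same $\mu$. Hence $\|P_z^2v-P_z^1v\|_{(z)}\lesssim h_z\|\nabla\tilde v\|_{\Bz}$. At most $N+1$ terms of the sum in \eqref{defPhi} are nonzero on any element, so Lemma~\ref{lem_L} gives
\[
\|\nabla Kv\|_\Omega^2\lesssim\sum_{z\in\Zh}\|\nabla\tilde v\|_{\Bz}^2\lesssim\|\nabla\tilde v\|_\Omega^2 .
\]
The two choices of $\tilde v$ yield the two inequalities in \eqref{stab}. In particular, $\dim V_h^{\rm IFE}=\dim V_h$.

Suppose that $\Phi v$ vanishes at all nodes. By \eqref{same}, $v=0$ on every $T_z^i$, and so $Kv=0$. Then $v=\Phi v$ vanishes at all nodes, which means $v=0$.
\end{proof}

Now let $1\le r\le p$. Let $u\in H^{r+1}(\cup\Omega^\pm)$ be any function that vanishes on $\partial\Omega$, and let $u_h^J$ be given by \eqref{corr} with $g=(u_2-u_1)|_\Gamma$. We abbreviate
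\[
M_i=|u_i|_{H^{r+1}(\Omega_i)},\qquad i=1,2 .
\]
With the extensions \eqref{ext} for $k=r+1$, define $u_I\in V_h$ by
\[
u_I(\nu)=u_1^E(\nu)\quad\text{if }\nu\in\Omega_{1,h},\qquad u_I(\nu)=u_2(\nu)\quad\text{otherwise}.
\]
The IFE interpolant of $u$ is $\Pi_hu=\Phi u_I+u_h^J$. The next lemma shows that its error on $\Omega_1$ does not involve $u_2$. This is the source of the robustness.

\begin{lemma}\label{lem_int}
We have
\[
\|\nabla(u-\Pi_hu)\|_{\Omega_1}\lesssim h^rM_1,\qquad
\|\nabla(u-\Pi_hu)\|_{\Omega_2}\lesssim h^r(M_1+M_2).
\]
\end{lemma}
\begin{proof}
On $\Omega_1$ we have $\Pi_hu=I_hu_1^E$. The first bound is therefore the standard interpolation estimate combined with \eqref{ext}.

Put $W=u_2^E-u_1^E$, so that $W|_\Gamma=g$. A node of an element that meets $\Omega_2$ either belongs to $\mathcal{N}_h^\Gamma$ or lies outside $\Omega_{1,h}$. Comparing nodal values gives $u_I+J_hW=I_hu_2^E$ on $\Omega_2$. Since $\sum_{z\in\Zh}\lambda_z=1$ on $\Omega_h^\Gamma$, we also have $\sum_zL_zW=J_hW-u_h^J$ on $\Omega_2$. These two identities give
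\begin{equation}\label{key}
u-\Pi_hu=(u_2^E-I_hu_2^E)+\sum_{z\in\Zh}L_z\Big((u_2^E-P_z^2u_I)-(u_1^E-P_z^1u_I)\Big)\quad\text{on }\Omega_2 .
\end{equation}
The element $T_z^1$ lies in $\Omega_{1,h}$, and $T_z^2$ has no node in $\Omega_{1,h}$. Thus $u_I$ coincides with $u_i^E$ at the nodes of $T_z^i$, and \eqref{P2} yields
\begin{equation}\label{P3}
\|u_i^E-P_z^iu_I\|_{(z)}\lesssim h_z^{r+1}|u_i^E|_{H^{r+1}(\Bz)},\qquad i=1,2 .
\end{equation}
By Lemma~\ref{lem_L}, the $z$-th term of the sum in \eqref{key} has $H^1(\Omega_2)$ seminorm $\lesssim h_z^r\sum_i|u_i^E|_{H^{r+1}(\Bz)}$. Summing the squares and using \eqref{ext} proves the second bound.
\end{proof}

\subsection{The IFE method}
For each interface element $T$, fix one of its vertices $z(T)$ and put $P_T=P^1_{z(T)}$. For $v,w\in V_h$ define
\[
s_h(v,w)=\beta_1\sum_{T\in\Th^\Gamma}h_T^{-2}\int_T(v-P_Tv)(w-P_Tw),\qquad
A_h(v,w)=a(\Phi v,\Phi w)+s_h(v,w).
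\]
The discrete solution is $u_h=\Phi v_h+u_h^J$, where $v_h\in V_h$ solves
\begin{equation}\label{method}
A_h(v_h,w)=\int_\Omega f\,\Phi w-\int_\Gamma g_Nw-a(u_h^J,\Phi w)\qquad\forall w\in V_h .
\end{equation}
The form $A_h$ is symmetric, and it is positive definite by \eqref{stab}. Hence $u_h$ exists and is unique. It satisfies the jump condition \eqref{p1.2} exactly, and no parameter has to be chosen large enough.

\begin{remark}
The basis function $\Phi\phi_\nu$ differs from $\phi_\nu$ only if $\nu$ lies in some $T_z^i$, and the difference is supported in the corresponding patches $\omega_z$. So each row of the stiffness matrix has a bounded number of nonzero entries, and only the rows within a few element layers of $\Gamma$ differ from the standard ones. As in \cite{JL}, all integrals are assumed to be evaluated exactly.
\end{remark}

\section{Error estimates for the IFE method}\label{sec_err}
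\subsection{Coercivity and continuity}
On $V_h$ we introduce the seminorm
\[
|v|_*^2=\|\nabla v\|_{\Omega_1}^2+\beta_1^{-1}s_h(v,v),
\]
which does not depend on $\beta^\pm$. Since $T_z^1\subset\Omega_{1,h}$ and $P_T$ reproduces constants,
\begin{equation}\label{kernel}
a_1(\cdot,\Phi w)=0\quad\text{and}\quad s_h(\cdot,w)=0\qquad\text{if $w\in V_h$ is constant on }\Omega_{1,h}.
\end{equation}

\begin{lemma}\label{lem_equiv}
For all $v\in V_h$ we have $|v|_*\lesssim\|\nabla v\|_\Omega$ and
\[
A_h(v,v)\sim\beta_1|v|_*^2+\beta_2\|\nabla v\|_\Omega^2 .
\]
\end{lemma}
\begin{proof}
Estimate \eqref{P1} with $\tilde v=v$ and $z=z(T)$ gives $\|v-P_Tv\|_T\lesssim h_T\|\nabla v\|_{\Bz}$. This proves the first claim. By \eqref{same},
$A_h(v,v)\sim\beta_1|v|_*^2+\beta_2\|\nabla\Phi v\|_{\Omega_2}^2$.
Since $\beta_2\|\nabla\Phi v\|_{\Omega_1}^2\le\beta_1|v|_*^2$, we may replace $\Omega_2$ by $\Omega$ in the last term. It remains to apply \eqref{stab}.
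\end{proof}

\subsection{A discrete extension}
The following lemma is a version of the extension result of \cite{BGSS} for our stabilization.

\begin{lemma}\label{lem_E}
For each $v\in V_h$ there are $E_hv\in V_h$ and $c_v\in\mathbb{R}$ such that
\[
v-E_hv=c_v\ \text{ on }\Omega_{1,h},\qquad\|\nabla E_hv\|_\Omega\lesssim|v|_*,\qquad|c_v|\lesssim\|\nabla v\|_\Omega .
\]
If $\Omega_1=\Omega^+$, then $c_v=0$.
\end{lemma}
\begin{proof}
Let $c_v=0$ if $\Omega_1=\Omega^+$, and let $c_v$ be the mean of $v$ over $\Omega_1$ otherwise. The bound on $c_v$ is the Friedrichs inequality. In both cases $\|v-c_v\|_{H^1(\Omega_1)}\lesssim\|\nabla v\|_{\Omega_1}$. Hence there is $y\in H_0^1(\Omega)$ with $y=v-c_v$ on $\Omega_1$ and $\|\nabla y\|_\Omega\lesssim\|\nabla v\|_{\Omega_1}$. Its Scott--Zhang interpolant $y_h\in V_h$ satisfies \cite{SZ}
\[
\|\nabla y_h\|_\Omega^2+\sum_{T\in\Th}h_T^{-2}\|y-y_h\|_T^2\lesssim\|\nabla y\|_\Omega^2 .
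\]
Let $E_hv$ take the values of $v-c_v$ at the nodes in $\Omega_{1,h}$ and the values of $y_h$ at all other nodes. Then $E_hv-y_h$ vanishes at the nodes outside $\Omega_{1,h}$, and inverse estimates give
\[
\|\nabla(E_hv-y_h)\|_\Omega^2\lesssim\sum_{T\subset\Omega_{1,h}}h_T^{-2}\|v-c_v-y_h\|_T^2
\lesssim\|\nabla y\|_\Omega^2+\sum_{T\in\Th^\Gamma}h_T^{-2}\|v-c_v-y\|_T^2 .
\]
For $T\in\Th^\Gamma$ and $z=z(T)$, apply \eqref{P1} with $\tilde v=y+c_v$ and $i=1$. This yields
\[
\|v-c_v-y\|_T\le\|v-P_Tv\|_T+\|P_Tv-\tilde v\|_T\lesssim\|v-P_Tv\|_T+h_T\|\nabla y\|_{\Bz}.
\]
Summation over $T$ completes the proof.
\end{proof}

\subsection{Consistency}
Let $e=u-u_h$, which belongs to $H_0^1(\Omega)$. Since $\Phi w\in H_0^1(\Omega)$ and $\Phi w=w$ on $\Gamma$, equations \eqref{weak} and \eqref{method} give
\begin{equation}\label{erreq}
a(e,\Phi w)=s_h(v_h,w)\qquad\forall w\in V_h .
\end{equation}

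\begin{lemma}\label{lem_s}
In the setting of Lemma~\ref{lem_int}, $s_h(u_I,u_I)\lesssim\beta_1h^{2r}M_1^2$.
\end{lemma}
\begin{proof}
On an interface element $T$ we have $u_I=I_hu_1^E$. With $z=z(T)$, estimate \eqref{P3} gives
\[
\|u_I-P_Tu_I\|_T\le\|I_hu_1^E-u_1^E\|_T+\|u_1^E-P_z^1u_I\|_T\lesssim h_T^{r+1}|u_1^E|_{H^{r+1}(\Bz)}.
\]
We sum over $T$ and use \eqref{ext}.
\end{proof}

\subsection{A priori error estimates}
The next two theorems are the main results. Together they give \eqref{main}.

\begin{theorem}\label{thm_H1}
Let Assumption~\ref{assum} hold, let $1\le r\le p$, and let the solution $u$ of \eqref{p1} belong to $H^{r+1}(\cup\Omega^\pm)$. Then
\begin{align}
\|\nabla(u-u_h)\|_{\Omega_1}+\beta_1^{-1/2}s_h(v_h,v_h)^{1/2}&\lesssim h^r(M_1+\rho M_2),\label{H1a}\\
\|\nabla(u-u_h)\|_{\Omega_2}&\lesssim h^r(M_1+M_2).\label{H1b}
\end{align}
\end{theorem}
\begin{proof}
Put $\varepsilon=u-\Pi_hu$ and $\xi=u_I-v_h\in V_h$, so that $e=\varepsilon+\Phi\xi$.

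\textbf{Step 1 (Energy estimate).} By \eqref{erreq}, $A_h(\xi,\xi)=s_h(u_I,\xi)-a(\varepsilon,\Phi\xi)$. The Cauchy--Schwarz inequality, Lemmas~\ref{lem_int} and \ref{lem_s}, and $\beta_2\le\beta_1$ give
\[
A_h(\xi,\xi)\le a(\varepsilon,\varepsilon)+s_h(u_I,u_I)\lesssim h^{2r}(\beta_1M_1^2+\beta_2M_2^2).
\]
Hence $\beta_2\|\nabla e\|_{\Omega_2}^2\lesssim a(e,e)\lesssim h^{2r}(\beta_1M_1^2+\beta_2M_2^2)$, and so
\begin{equation}\label{step1}
\rho\|\nabla e\|_{\Omega_2}\lesssim h^r(\rho^{1/2}M_1+\rho M_2)\le h^r(M_1+\rho M_2).
\end{equation}

\textbf{Step 2 (Estimate on $\Omega_1$).} Take $w=E_h\xi$ in \eqref{erreq}. By \eqref{kernel}, we may replace $w$ by $\xi$ in $a_1$ and in $s_h$. Since $e=\varepsilon+\xi$ on $\Omega_1$ and $v_h=u_I-\xi$, we obtain
\[
a_1(\xi,\xi)+s_h(\xi,\xi)=s_h(u_I,\xi)-a_1(\varepsilon,\xi)-a_2(e,\Phi E_h\xi).
\]
By \eqref{stab} and Lemma~\ref{lem_E}, $\|\nabla\Phi E_h\xi\|_\Omega\lesssim|\xi|_*$. Dividing by $\beta_1$ and using Lemmas~\ref{lem_int} and \ref{lem_s}, we find
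$|\xi|_*^2\lesssim(h^rM_1+\rho\|\nabla e\|_{\Omega_2})|\xi|_*$.
With \eqref{step1}, this gives
\begin{equation}\label{step2}
|\xi|_*\lesssim h^r(M_1+\rho M_2).
\end{equation}
Now \eqref{H1a} follows from the triangle inequality and the same two lemmas.

\textbf{Step 3 (Estimate on $\Omega_2$).} The function $w=\xi-E_h\xi$ is constant on $\Omega_{1,h}$. By \eqref{kernel}, equation \eqref{erreq} reduces to $a_2(e,\Phi\xi)=a_2(e,\Phi E_h\xi)$. Therefore
\[
a_2(e,e)=a_2(e,\varepsilon)+a_2(e,\Phi E_h\xi).
\]
Every term carries the factor $\beta_2$, so $\|\nabla e\|_{\Omega_2}\lesssim\|\nabla\varepsilon\|_{\Omega_2}+|\xi|_*$. Lemma~\ref{lem_int} and \eqref{step2} give \eqref{H1b}.
\end{proof}

Because the jump is imposed exactly, the duality argument produces no term on $\Gamma$.

\begin{theorem}\label{thm_L2}
Under the hypotheses of Theorem~\ref{thm_H1},
\[
\|u-u_h\|_\Omega\lesssim h^{r+1}(M_1+M_2).
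\]
\end{theorem}
\begin{proof}
Let $\zeta\in H_0^1(\Omega)$ solve \eqref{p1} with source $e$ and zero jumps. By Lemma~\ref{lem_reg},
\[
\beta_1|\zeta|_{H^2(\Omega_1)}+\beta_2|\zeta|_{H^2(\Omega_2)}\lesssim\|e\|_\Omega .
\]
The correction function of $\zeta$ is zero, so $\Pi_h\zeta=\Phi\zeta_I$. Lemmas~\ref{lem_int} and \ref{lem_s} with $r=1$, together with $\beta_2\le\beta_1$, give
\[
\sum_{i=1}^2\beta_i\|\nabla(\zeta-\Phi\zeta_I)\|_{\Omega_i}+\beta_1^{1/2}s_h(\zeta_I,\zeta_I)^{1/2}\lesssim h\|e\|_\Omega .
\]
Since $e\in H_0^1(\Omega)$, we obtain from \eqref{erreq} that
\begin{align*}
\|e\|_\Omega^2=a(e,\zeta)&=a(e,\zeta-\Phi\zeta_I)+s_h(v_h,\zeta_I)\\
&\lesssim h\|e\|_\Omega\big(\|\nabla e\|_{\Omega_1}+\|\nabla e\|_{\Omega_2}+\beta_1^{-1/2}s_h(v_h,v_h)^{1/2}\big).
\end{align*}
Theorem~\ref{thm_H1} finishes the proof.
\end{proof}

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{thm_H1}, uniformly in $\theta\in[0,1]$,
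\begin{equation}\label{theta}
\sum_{i=1}^2\beta_i^\theta\|\nabla(u-u_h)\|_{\Omega_i}\lesssim h^r\sum_{i=1}^2\beta_i^\theta|u_i|_{H^{r+1}(\Omega_i)} .
\end{equation}
Moreover, for all data admitted in \eqref{p1} and with $\mathcal{D}$ as in Lemma~\ref{lem_reg},
\[
\sum_{i=1}^2\|\mathbb{B}\nabla(u-u_h)\|_{\Omega_i}\lesssim h\,\mathcal{D},\qquad\beta_2\|u-u_h\|_\Omega\lesssim h^2\,\mathcal{D}.
\]
\end{corollary}
\begin{proof}
Multiply \eqref{H1a} by $\beta_1^\theta$ and \eqref{H1b} by $\beta_2^\theta$, and use $\rho\beta_1^\theta\le\beta_2^\theta\le\beta_1^\theta$. For the last two bounds, take $r=1$ and $\theta=1$, and apply Theorem~\ref{thm_L2} and Lemma~\ref{lem_reg}.
\end{proof}

\begin{remark}
The values $\theta=0,\frac12,1$ in \eqref{theta} correspond to the $H^1$, energy and flux norms. If $s_h$ is omitted, \eqref{method} is the plain Galerkin method in $V_h^{\rm IFE}+u_h^J$. Step~1 above still proves the case $\theta=\frac12$ for that method.
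\end{remark}

\section{Condition number analysis and preconditioners}\label{sec_cond}
Let $\mathbf{A}$ and $\mathbf{L}$ be the matrices with entries $A_h(\phi_\nu,\phi_{\nu'})$ and $\int_\Omega\nabla\phi_\nu\cdot\nabla\phi_{\nu'}$, indexed by the interior nodes. By Lemma~\ref{lem_equiv},
\[
\beta_2\mathbf{v}^\top\mathbf{L}\mathbf{v}\lesssim\mathbf{v}^\top\mathbf{A}\mathbf{v}\lesssim\beta_1\mathbf{v}^\top\mathbf{L}\mathbf{v}.
\]
On quasi-uniform meshes this gives $\operatorname{cond}_2(\mathbf{A})\lesssim\rho^{-1}h^{-2}$ for every position of the interface. We now remove both factors by an additive subspace correction \cite{Xu}. The use of an extension theorem for this purpose is classical in domain decomposition \cite{TW}.

Let $V_{h,2}=\{v\in V_h:v=0\text{ on }\Omega_{1,h}\}$. Let $\mathbf{I}_2$ be the matrix of the inclusion $V_{h,2}\subset V_h$, and put $\mathbf{L}_2=\mathbf{I}_2^\top\mathbf{L}\mathbf{I}_2$. If $\Omega_1=\Omega^-$, let $\vartheta_h\in V_h$ be the nodal interpolant of a fixed function in $C_c^\infty(\Omega)$ that equals one on $\overline{\Omega^-}\cup U$. Then $\vartheta_h=1$ on $\Omega_{1,h}$ and $\|\nabla\vartheta_h\|_\Omega\lesssim1$. If $\Omega_1=\Omega^+$, let $\vartheta_h=0$. With $\mathbf{t}$ the coefficient vector of $\vartheta_h$, we define
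\begin{equation}\label{prec}
\mathbf{B}=\beta_1^{-1}\mathbf{L}^{-1}+\beta_2^{-1}\big(\mathbf{I}_2\mathbf{L}_2^{-1}\mathbf{I}_2^\top+\mathbf{t}\mathbf{t}^\top\big).
\end{equation}

\begin{theorem}\label{thm_prec}
Under Assumption~\ref{assum}, all eigenvalues of $\mathbf{B}\mathbf{A}$ lie between two positive constants that do not depend on $h$, on $\beta^\pm$ or on the position of $\Gamma$ in the mesh.
\end{theorem}
\begin{proof}
Write $\mathbf{B}=\mathbf{G}\mathbf{D}^{-1}\mathbf{G}^\top$ with $\mathbf{G}=(\mathbf{I},\mathbf{I}_2,\mathbf{t})$ and $\mathbf{D}=\operatorname{diag}(\beta_1\mathbf{L},\beta_2\mathbf{L}_2,\beta_2)$. Then $\mathbf{v}^\top\mathbf{B}^{-1}\mathbf{v}$ is the minimum of $\mathbf{x}^\top\mathbf{D}\mathbf{x}$ subject to $\mathbf{G}\mathbf{x}=\mathbf{v}$. For $v\in V_h$ with coefficient vector $\mathbf{v}$, this reads
\begin{equation}\label{min}
\mathbf{v}^\top\mathbf{B}^{-1}\mathbf{v}=\min\big\{\beta_1\|\nabla v_1\|_\Omega^2+\beta_2\|\nabla v_2\|_\Omega^2+\beta_2c^2\big\},
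\end{equation}
where the minimum is over all splittings $v=v_1+v_2+c\,\vartheta_h$ with $v_1\in V_h$, $v_2\in V_{h,2}$ and $c\in\mathbb{R}$.

For any such splitting, \eqref{kernel} gives $|v|_*=|v_1|_*\lesssim\|\nabla v_1\|_\Omega$. Lemma~\ref{lem_equiv} and $\beta_2\le\beta_1$ then show that $A_h(v,v)\lesssim\mathbf{v}^\top\mathbf{B}^{-1}\mathbf{v}$.

Conversely, take $v_1=E_hv$, $c=c_v$ and $v_2=v-v_1-c\,\vartheta_h$. By Lemmas~\ref{lem_E} and \ref{lem_equiv}, we have $v_2\in V_{h,2}$ and
\[
\|\nabla v_1\|_\Omega\lesssim|v|_*,\qquad\|\nabla v_2\|_\Omega+|c|\lesssim\|\nabla v\|_\Omega .
\]
Inserting this splitting in \eqref{min} gives $\mathbf{v}^\top\mathbf{B}^{-1}\mathbf{v}\lesssim A_h(v,v)$.
\end{proof}

Both $\mathbf{L}$ and $\mathbf{L}_2$ are standard Dirichlet Laplacians on unions of elements. The theorem remains valid if their inverses in \eqref{prec} are replaced by uniformly spectrally equivalent preconditioners.

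\section{Two examples for the Crouzeix--Raviart IFE method}\label{sec_ex}
We show here that the case $r=1$ of \eqref{main} is false for the method of \cite{JL}. Let $\Omega=(-1,1)^2$, $Q=(-\frac12,\frac12)^2$ and $Q'=[-\frac14,\frac14]^2$, with coordinates $(x,y)$. Let $\Omega^-$ be a smooth convex inclusion with $\Omega^-\cap Q=Q\cap\{y<0\}$. Take $\mathbb{B}=\mathbb{I}$ in $\Omega^+$ and $\mathbb{B}=\rho^{-1}\mathbb{I}$ in $\Omega^-$. Divide $\Omega$ into an odd number of equal squares of side $k$, and cut each square along its diagonal of positive slope. Then $h\sim k$, and the line $y=0$ bisects the middle row of squares.

We use the following facts about the method of \cite{JL}. A function in its IFE space $V_h^{\rm CR}$ is affine on uncut triangles, and its mean over an interior edge is the same from both sides. On a cut triangle $T\subset Q'$, where the approximating line is $y=0$, it has the form
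\begin{equation}\label{CRform}
v=c_T+t_Tx+\alpha_Ty\quad(y>0),\qquad v=c_T+t_Tx+\rho\,\alpha_Ty\quad(y<0).
\end{equation}
The datum $g_D$ enters the method only through its values at two points of $\Gamma$ per interface element, and the correction function is zero if $g_D=g_N=0$. We write $\nabla_h$ for the piecewise gradient.

\begin{proposition}\label{prop_lock}
There are $f\in C_c^\infty(\Omega)$ and $c,h_0>0$ with the following property. Let $g_D=g_N=0$, $h\le h_0$ and $\rho\le h^3$. Then $\rho^{-1}\|u\|_{H^2(\Omega^-)}+\|u\|_{H^2(\Omega^+)}\lesssim1$, but
\[
\|\mathbb{B}^{1/2}\nabla_h(u-v)\|_\Omega\ge c\,h^{1/2}\qquad\forall v\in V_h^{\rm CR}.
\]
\end{proposition}
\begin{proof}
Choose $\psi\in C_c^\infty(Q)$ with $\psi=x$ on $Q'$, and let $f=-\Delta(y\psi)$. The solution is $u=y\psi$ in $\Omega^+$ and $u=\rho\,y\psi$ in $\Omega^-$. Let $v\in V_h^{\rm CR}$ have energy error $\epsilon$. We may assume that $\epsilon\le h^{1/2}$, and then
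\[
\|\nabla_hv\|_{\Omega^-}\lesssim\rho^{1/2}\epsilon+\rho\lesssim h^2 .
\]

Consider the $O(h^{-1})$ triangles of those squares in $Q'$ that belong to the middle row or to the row below it. Let $G_T$ be the constant gradient of $v$ on $T\cap\Omega^-$. Since $|T\cap\Omega^-|\ge|T|/4$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{sumG}
\sum_Th|G_T|\lesssim h^{-1/2}\|\nabla_hv\|_{\Omega^-}\lesssim h^{3/2}.
\end{equation}
By \eqref{CRform}, the mean of $v$ over a cut edge of $T$ with midpoint $(x_F,0)$ is
\[
c_T+t_Tx_F+(1-\rho)\alpha_Tk/8 .
\]
So the means over the two cut edges of $T$ differ by $O(h|G_T|)$. The same holds for any two edge means of a triangle in the lower row. Moving along each row and using \eqref{sumG}, we find numbers $\mu_0$ and $\mu_1$ such that all means over cut edges equal $\mu_0+O(h^{3/2})$ and all means over edges on $y=-k/2$ equal $\mu_1+O(h^{3/2})$.

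Now let $T$ be a cut triangle with an edge on $y=-k/2$. If the midpoint of this edge has abscissa $x'$, the mean of $v$ over it is $c_T+t_Tx'-\rho\alpha_Tk/2$. Subtraction gives
\[
(1+3\rho)\alpha_Tk/8=\mu_0-\mu_1+O(h^{3/2}).
\]
Hence $\alpha_T=\alpha+O(h^{1/2})$ for all these triangles, with a single number $\alpha$. On $T\cap\Omega^+$, which has area $k^2/8$, we have $\partial_y(u-v)=x-\alpha_T$. We also have $|x-\alpha|\ge\frac18$ on one of the intervals $\pm[\frac18,\frac14]$. For small $h$ it follows that $|x-\alpha_T|\ge\frac1{16}$ on $\gtrsim h^{-1}$ of these triangles. Thus $\epsilon^2\gtrsim h^{-1}h^2=h$.
\end{proof}

For the same problem, Corollary~\ref{cor} bounds the energy error of the method \eqref{method} by $Ch$ for every $\rho\in(0,1]$.

\begin{proposition}\label{prop_L2}
Let $\rho=1$ and $f=g_N=0$. For every small $h$ there is $g_D$ such that $\|u\|_{H^2(\Omega^+)}+\|u\|_{H^2(\Omega^-)}\lesssim1$, while the solution $u_h^{\rm CR}$ of the method of \cite{JL} satisfies $\|u-u_h^{\rm CR}\|_\Omega\gtrsim h^{3/2}$.
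\end{proposition}
\begin{proof}
The method samples $g_D$ at $O(h^{-1})$ points. Divide $\Gamma\cap Q'$ into equal intervals of length $l\sim h$, at least twice as many as there are sample points. Then at least half of the open intervals $(x_j,x_j+l)$ contain no sample point. Fix a nonzero function $b\ge0$ in $C_c^\infty(0,1)$. Put $g_D=l^{3/2}b((x-x_j)/l)$ on these intervals, and $g_D=0$ on the rest of $\Gamma$.

We have $\|g_D\|_{H^s(\Gamma)}\lesssim h^{3/2-s}$ for $s=1,2$. Interpolation gives $\|g_D\|_{H^{3/2}(\Gamma)}\lesssim1$, and Lemma~\ref{lem_reg} gives the bound on $u$. All the data seen by the method are zero, so $u_h^{\rm CR}=0$. Finally, take $\zeta\in C_c^\infty(Q)$ with $\zeta=y$ on $Q'$. Green's formula on $\Omega^\pm$ yields
\[
\Big|\int_\Omega u\,\Delta\zeta\Big|=\Big|\int_\Gamma g_D\,\nabla\zeta\cdot n\Big|=\int_\Gamma g_D\gtrsim h^{3/2},
\]
and therefore $\|u\|_\Omega\gtrsim h^{3/2}$.
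\end{proof}

\section{Conclusions}\label{sec_con}
Problem \eqref{p1} can be approximated to any order on an unfitted mesh, in two and three dimensions, by a conforming space with the standard Lagrange degrees of freedom. The $H^1$, energy, flux and $L^2$ errors are optimal under the natural regularity. Their constants, and the condition number of the preconditioned system, are independent of the contrast and of the interface position. The method of \cite{JL} has a narrower stencil, but it can lose half an order at high contrast, and half an order in $L^2$ for rough jump data. Our constants still depend on $p$ and on the anisotropy of $\mathbb{A}^\pm$. We have not analyzed quadrature errors, and we report no numerical experiments.

\appendix
\section{Proof of Lemma~\ref{lem_reg}}\label{sec_app}
Dividing the equations by $\beta_2$, we may assume that $\beta_2=1$ and $\beta_1=\rho^{-1}$.

\textbf{Step 1 (Reduction to $g_D=0$).} Subtract from $u_2$ a function in $H^2(\Omega_2)$ that has trace $g$ on $\Gamma$, vanishes near $\partial\Omega$, and has norm $\lesssim\|g_D\|_{H^{3/2}(\Gamma)}$. This changes $f$ in $L^2(\Omega)$ and $g_N$ in $H^{1/2}(\Gamma)$ by $O(\|g_D\|_{H^{3/2}(\Gamma)})$. We may therefore assume that $g_D=0$. Taking $w=u$ in \eqref{weak} and using $\beta_1\ge1$ gives $\|u\|_{H^1(\Omega)}\lesssim\mathcal{D}$.

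\textbf{Step 2 (Small $\rho$).} We use the $H^2$ estimates on a single domain for operators with Lipschitz coefficients. These hold for Dirichlet or conormal data on a $C^2$ boundary \cite[Sections 2.3 and 2.4]{Grisvard}, and for zero Dirichlet data on a convex domain \cite[Theorem 3.2.1.2]{Grisvard}. On $\Omega^+$ they are combined by a cutoff function, since $\Gamma\cap\partial\Omega=\emptyset$.

The function $u_1$ satisfies
\[
-\nabla\cdot(\mathbb{A}_1\nabla u_1)=\rho f\ \text{ in }\Omega_1,\qquad
\mathbb{A}_1\nabla u_1\cdot n=\rho\,(\mathbb{A}_2\nabla u_2\cdot n\pm g_N)\ \text{ on }\Gamma,
\]
and it vanishes on $\partial\Omega$ if $\Omega_1=\Omega^+$. The estimate for this problem, applied to $u_1$ minus its mean if $\Omega_1=\Omega^-$, gives
\[
\|\nabla u_1\|_{H^1(\Omega_1)}\lesssim\rho\big(\mathcal{D}+\|u_2\|_{H^2(\Omega_2)}\big).
\]
The function $u_2$ solves a Dirichlet problem with the value $u_1$ on $\Gamma$. By Step~1,
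\[
\|u_2\|_{H^2(\Omega_2)}\lesssim\mathcal{D}+\|u_1\|_{H^2(\Omega_1)}\lesssim\mathcal{D}+\|\nabla u_1\|_{H^1(\Omega_1)} .
\]
Insert the first inequality into the second. There is $\rho_0>0$, depending only on $\Omega$, $\Gamma$ and $\mathbb{A}^\pm$, such that for $\rho\le\rho_0$ the term $\rho\|u_2\|_{H^2(\Omega_2)}$ can be absorbed. This proves the lemma for $\rho\le\rho_0$.

\textbf{Step 3 ($\rho_0\le\rho\le1$).} For each such $\rho$, the map
\[
v\mapsto\big(-\nabla\cdot(\mathbb{B}\nabla v),\,[\mathbb{B}\nabla v\cdot n]_\Gamma\big)
\]
is an isomorphism from $H_0^1(\Omega)\cap H^2(\cup\Omega^\pm)$ onto $L^2(\Omega)\times H^{1/2}(\Gamma)$. This is the regularity result for fixed coefficients recalled in Section~\ref{sec_pre}. The map depends continuously on $\rho$ in the operator norm, so its inverse is bounded uniformly on the compact interval $[\rho_0,1]$. Since $\beta_1\le\rho_0^{-1}$ there, the lemma follows. \qed

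\end{document}
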